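\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Unduloids and the isoperimetric problem]{Unduloids and the isoperimetric problem\\
in the product of a circle\\ with a hyperbolic space or a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Isoperimetric region; unduloid; natural boundary conditions; Jacobi equation}
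\subjclass{53C42, 49Q10, 49K05}

\begin{abstract}
We study regions of prescribed volume and least boundary area in the product of a
circle with the hyperbolic space $\Hy^n$ or the sphere $\Sp^n$. Pedrosa and Ritor\'e
solved this problem for $n=2$. For $n\geq3$ it remained to decide whether a minimizer
can be bounded by an unduloid. In the hyperbolic case we prove that this happens, for
some length of the circle and some volume, if and only if $n\geq6$. For $n\leq5$ the
minimizers are balls below one critical volume and tubes above it. In the spherical
case we prove that the minimizers are balls, their complements, tubes or slabs if
$n\leq7$, and that unduloids occur if $n\geq9$. The proofs treat half a period of an
unduloid as an extremal of a one-dimensional problem with free endpoints.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be the hyperbolic space $\Hy^n$ or the sphere $\Sp^n$, with curvature $K=-1$
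or $K=1$ and dimension $n\geq2$, and let
$$M_L:=(\R/2L\Z)\times Q,\qquad L>0.$$
A subset of $M_L$ is an \emph{isoperimetric region} if it has the least boundary area
among all sets of the same volume. Our aim is to find these regions.

Symmetrization reduces the problem to sets of the form $\{r<u(t)\}$, where $t$ is the
coordinate on the circle and $r$ is the distance from a point $o\in Q$. The function
$u$ is then an extremal of
\begin{equation}\label{Phi}
\Phi(u)=\int\Bigl(A(u)\sqrt{1+(u')^2}-HV(u)\Bigr)\,dt .
\end{equation}
Here $A(r)$ and $V(r)$ are the normalized area and volume of a ball of radius $r$ in
$Q$, and the multiplier $H$ is the sum of the principal curvatures of the boundary.
This leaves four kinds of candidates: balls bounded by spheres of constant mean
curvature, tubes around the circle, slabs (if $K=1$), and regions bounded by
\emph{unduloids}, which correspond to nonconstant periodic extremals. The first three
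kinds are explicit. The unduloids form a two-parameter family, and the problem is to
decide whether any of them is a minimizer.

This reduction is due to Pedrosa and Ritor\'e \cite{PR}, who excluded unduloids for
$n=2$. They also considered the flat case $Q=\R^n$, where they excluded unduloids for
$n\leq7$ and proved that some unduloids are minimizers for $n\geq9$. The flat case with
$n=2$ goes back to \cite{Ath,Vog}, and the stability of flat unduloids in higher
dimensions is studied further in \cite{LXX,KM}. For the products $\R\times Q$ see
\cite{HH,Ped}, and for other second factors see \cite{Mil}. In the curved case there is
no scaling to remove one of the two parameters, and less has been known. The recent
paper \cite[Section~4]{RV} records the case $Q=\Sp^n$, $n\geq3$, as open, with the
expectation that the answer resembles that for $n=2$, possibly with unduloids added.
We know of no earlier solution for $Q=\Hy^n$ with $n\geq3$ either.

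We prove the following (see Theorems~\ref{thm-hyp} and~\ref{thm-sph}).

\vskip2mm
$\bullet$ If $Q=\Hy^n$ and $n\leq5$, then for every $L$ the isoperimetric regions are
balls and tubes, with exactly one transition between them.

$\bullet$ If $Q=\Hy^n$, $n\geq6$ and $L$ is large, then there is an interval of
volumes for which all isoperimetric regions are bounded by unduloids. Thus negative
curvature produces such minimizers in dimensions where the flat problem has none.

$\bullet$ If $Q=\Sp^n$ and $n\leq7$, then for every $L$ the isoperimetric regions are
balls, their complements, tubes or slabs. If $n\geq9$ and $L$ is small, then unduloids
occur.

\vskip2mm
\noindent We do not decide the case $Q=\Sp^8$. As $L\to0$ it degenerates to the flat
problem with $n=8$, the case left open in \cite{PR}.

Half a period of an unduloid satisfies the natural boundary conditions for
\eqref{Phi}, and we follow Quittner's approach \cite{Q} to problems with free
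endpoints. There one takes the solution $h$ of the Jacobi equation satisfying the
natural condition $\cB h=0$ at the initial point, and reads off stability from the
zeros of $h$ and the sign of the boundary term $h\,\cB h$. In Section~\ref{sec-Jacobi}
we adapt this test to a volume constraint and turn it into an inequality for a single
function vanishing at both endpoints. In Section~\ref{sec-stab} we verify that
inequality for all hyperbolic unduloids with $n\leq5$, without solving the Euler
equation. The spherical case with $4\leq n\leq7$ is handled by a volume preserving
variation built from a function of the same form. Section~\ref{sec-iso} contains the
results on isoperimetric regions.

\section{Preliminaries}\label{sec-prelim}

Set $m:=n-1$ and let $\omega$ be the area of the unit sphere in $\R^n$. Let
$S(r):=\sinh r$ if $K=-1$ and $S(r):=\sin r$ if $K=1$, and put
$$C:=S',\quad \kappa:=\frac CS,\quad \rho:=\frac1{S^2},\quad A:=S^m,\quad
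V(r):=\int_0^rA,\quad g:=\frac VA .$$
Then $C^2+KS^2=1$, $\kappa'=-\rho$ and $\rho'=-2\kappa\rho$. Since $dA/dV=m\kappa$,
\begin{equation}\label{concave}
\hbox{$A$ is a strictly concave function of $V$ which vanishes at $V=0$.}
\end{equation}
In particular $g'=1-m\kappa g>0$. If $K=-1$, then $g$ increases from $0$ to $1/m$.

The set $\{r<u(t)\}$ has volume $\omega\int V(u)\,dt$ and area
$\omega\int A(u)\sqrt{1+(u')^2}\,dt$. We parametrize curves in the $(t,r)$-plane by
arclength $\sigma$, denote $d/d\sigma$ by a dot, and let $\theta$ be the angle between
the tangent and the $t$-axis. With
$$s:=\sin\theta,\qquad c:=\cos\theta,\qquad k:=H-m\kappa c,$$
the Euler equation of \eqref{Phi} becomes
\begin{equation}\label{ode}
\dot t=c,\qquad \dot r=s,\qquad \dot\theta=-k .
\end{equation}
It implies, with a constant $E$,
\begin{equation}\label{first}
Ac=E+HV,\qquad\qquad \dot k=ms(\rho c-\kappa k).
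\end{equation}

We now describe the candidates.

A \emph{tube} is a set $\{r<\bar r\}$. It has volume $v=2\omega LV(\bar r)$ and area
$T_L(v):=2\omega LA(\bar r)$, so that
\begin{equation}\label{tube}
v/T_L(v)=g(\bar r),\qquad T_L'(v)=m\kappa(\bar r).
\end{equation}

If $K=1$, a \emph{slab} is a set $(t_1,t_2)\times Q$. Its area is $2\omega V(\pi)$.

The solution with $E=0$ and $H=1/g(R)$ satisfies $c=g(r)/g(R)$. It leaves the axis
$r=0$, reaches $r=R$ and returns to the axis. It bounds the \emph{ball}
$B_R\subset\R\times Q$, which is not a geodesic ball. The half-length, volume and area
of $B_R$ are
\begin{equation}\label{ball}
\ell(R)=\int_0^R\frac cs\,dr,\qquad v(R)=2\omega\int_0^R\frac{Vc}s\,dr,\qquad
a(R)=2\omega\int_0^R\frac As\,dr .
\end{equation}
The ball defines a region in $M_L$ if $\ell(R)\leq L$. Its boundary is embedded if
$\ell(R)<L$.

An \emph{unduloid} is the hypersurface generated by a nonconstant periodic extremal $u$
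with values in $(0,\infty)$ if $K=-1$, and in $(0,\pi)$ if $K=1$. The function $u$ is
even about each of its critical points. By the \emph{arc} of the unduloid we mean the
part of its generating curve from a minimum $r=r_1$ to the next maximum $r=r_2$. We
have $0<\theta<\pi/2$ inside the arc and $\theta=0$ at its endpoints. The latter is the
natural boundary condition for $\Phi$.

The next statement is the reduction from \cite{PR}. A proof of the form that we need is
included in the Appendix.

\begin{proposition}\label{prop-red}
Isoperimetric regions in $M_L$ exist for all volumes. Up to an isometry and a null set,
each of them is a ball $B_R$ with $\ell(R)<L$, a tube, a region bounded by an unduloid,
or, if $K=1$, a slab or the complement of a ball $B_R$ with $\ell(R)<L$.
\end{proposition}

Let $f(u,p)$ be the Lagrangian in \eqref{Phi}. Along the arc of an unduloid we have
$f_{pp}=Ac^3$, $f_{pu}=A's$ and $f_{uu}=A''/c-HA'$. Since $s=0$ at the endpoints, the
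mixed term of the second variation can be integrated by parts for any test function
$h$. Using $dt=c\,d\sigma$ and
$$A''-HA'c-\frac d{d\sigma}(A's)=A''c^2-A'c(H-k)=-m\rho Ac^2,$$
we find that the second variation of $\Phi$ on the arc is
\begin{equation}\label{Psi}
\Psi(h)=\int Ac^2\bigl(\dot h^2-m\rho h^2\bigr)\,d\sigma .
\end{equation}

\begin{definition}\label{def-unstable}
An unduloid is \emph{unstable} if there is a Lipschitz function $h$ on its arc such that
$\int Ach\,d\sigma=0$ and $\Psi(h)<0$. No condition is imposed on $h$ at the endpoints.
\end{definition}

An unstable unduloid does not bound an isoperimetric region. Indeed, regard $h$ as a
function of $t$ and extend it to the circle by reflections. There are constants
$\eta_\eps=O(\eps^2)$ such that $u+\eps h+\eta_\eps$ encloses the same volume as $u$.
The area over each arc then changes by $\frac12\omega\eps^2\Psi(h)+o(\eps^2)$, which is
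negative for small $\eps\neq0$.

\section{Jacobi theory}\label{sec-Jacobi}

In this section $p,q,w$ are smooth positive functions on $[0,\sigma_1]$, and
$$\Psi(h):=\int_0^{\sigma_1}(p\dot h^2-qh^2)\,d\sigma,\qquad \cB h:=p\dot h,\qquad
\Psi^*(z):=\int_0^{\sigma_1}\Bigl(\frac{\dot z^2}q-\frac{z^2}p\Bigr)\,d\sigma .$$
Let $h$ be the solution of the Jacobi equation with the natural initial condition:
\begin{equation}\label{Jacobi}
\frac d{d\sigma}(\cB h)+qh=0,\qquad h(0)=1,\qquad \cB h(0)=0 .
\end{equation}
For a problem without constraints, either a zero of $h$ or a negative value of
$h\,\cB h$ at the final point gives instability, see \cite[Theorem~7]{Q}. An integral
constraint can remove one unstable direction, so we need both effects together: the
function $h$ must vanish, and afterwards $h\,\cB h$ must become negative again.

\begin{theorem}\label{thm-Jacobi}
Let $h$ solve \eqref{Jacobi}.

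{\rm(i)} If $\cB h$ has a zero in $(0,\sigma_1)$, then there is a Lipschitz function
$\tilde h$ such that $\int_0^{\sigma_1} w\tilde h\,d\sigma=0$ and $\Psi(\tilde h)<0$.

{\rm(ii)} If $\Psi^*(z)<0$ for some $z\in C^1([0,\sigma_1])$ with
$z(0)=z(\sigma_1)=0$, then $\cB h$ has a zero in $(0,\sigma_1)$.
\end{theorem}

The fact that two unstable directions rule out stability under a volume constraint was
used for liquid bridges in \cite{Vog}. Part (ii) is the classical reciprocity principle
for Sturm--Liouville equations.

\begin{proof}
The function $Z:=\cB h$ satisfies $Z(0)=0$, $\dot Z=-qh$ and
\begin{equation}\label{recip}
\frac d{d\sigma}\Bigl(\frac{\dot Z}q\Bigr)+\frac Zp=0 .
\end{equation}
In particular $\dot Z(0)<0$ and all zeros of $Z$ are simple.

(i) Let $y<\sigma_1$ be the first positive zero of $Z$. Then $h$ decreases on $[0,y]$,
and $\dot Z(y)>0$ gives $h(y)<0$. Hence $h$ has exactly one zero $y_0$ in $(0,y)$. Let
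$h_1:=h$ on $[0,y_0]$ and $h_1:=0$ elsewhere. Let $h_2:=0$ on $[0,y_0]$, $h_2:=h$ on
$[y_0,y]$ and $h_2:=h(y)$ on $[y,\sigma_1]$. Integration by parts yields
$$\Psi(h_1)=h\,\cB h\Big|_0^{y_0}=0,\qquad
\Psi(h_2)=h\,\cB h\Big|_{y_0}^y-h(y)^2\int_y^{\sigma_1}q\,d\sigma<0 .$$
Since $h_1\geq0\geq h_2$, the function $\tilde h:=\lambda h_1+h_2$ satisfies the
constraint for a suitable $\lambda>0$. The supports of $h_1$ and $h_2$ meet in one
point, so $\Psi(\tilde h)=\Psi(h_2)<0$.

(ii) If $Z\neq0$ in $(0,\sigma_1)$, then \eqref{recip} gives
$$\frac{\dot z^2}q-\frac{z^2}p=\frac1q\Bigl(\dot z-\frac{\dot Z}Zz\Bigr)^2
+\frac d{d\sigma}\Bigl(\frac{z^2\dot Z}{qZ}\Bigr).$$
The function $z^2\dot Z/(qZ)$ tends to zero at both endpoints, hence $\Psi^*(z)\geq0$.
\end{proof}

\section{Stability of unduloids}\label{sec-stab}

\begin{theorem}\label{thm-unstable}
{\rm(i)} If $K=-1$ and $2\leq n\leq5$, then every unduloid is unstable.

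{\rm(ii)} If $K=1$ and $2\leq n\leq7$, then every unduloid is unstable.
\end{theorem}

Theorem~\ref{thm-hyp}(ii) will show that the bound $n\leq5$ is optimal. The case $n=2$
is contained in \cite{PR}. Explicit test functions were used for flat unduloids in
\cite{PR,LXX}, and for $K=0$ our proof of (ii) returns the range $n\leq7$ found in
\cite{PR}.

All integrals in this section are taken over the arc with respect to $\sigma$, unless
another variable is shown. Let $w=w(r)$ and $F=F(\theta)$ be smooth, with $F(0)=0$. The
functions $wF$ and $wkF$ vanish at both endpoints. Integrating their derivatives and
using \eqref{ode} and \eqref{first}, we obtain
\begin{align}
\int wkF'&=\int w'sF,\label{parts1}\\
\int wk^2F'&=\int sF\bigl((w'-m\kappa w)k+m\rho cw\bigr).\label{parts2}
\end{align}
These identities eliminate $k$, and with it the parameter $H$, from our integrals. In
the hyperbolic case we also need a bound on the slope.

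\begin{proposition}\label{prop-slope}
Let $K=-1$. Every unduloid satisfies $H>m$ and $c>mg(r)$. If $m\geq3$, then also
\begin{equation}\label{slope}
S^2\,\frac{s^2}{c^2}<\alpha:=\frac m{m-2}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{first}, the affine function $E+HV$ agrees with $A$ at $r_1$ and $r_2$. Hence
\eqref{concave} and $dA/dV=m\kappa>m$ imply $E>0$ and $H>m$, and so $c>mg$.

For $m\geq3$ the inequality between the arithmetic and geometric means gives
$$\frac d{dr}\,\frac{S^{m+1}}{\sqrt{S^2+\alpha}}
=mS^m\Biggl(\frac{(S^2+1)\bigl(S^2+\frac{m+1}{m-2}\bigr)^2}{(S^2+\alpha)^3}\Biggr)^{1/2}
\leq mS^m,$$
because $1+2\frac{m+1}{m-2}=3\alpha$. Therefore $c>mg\geq S/\sqrt{S^2+\alpha}$, which is
\eqref{slope}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-unstable}(i)]
We apply Theorem~\ref{thm-Jacobi} with $p=Ac^2$, $q=m\rho Ac^2$, $w=Ac$ and
$$z:=S^\beta s,\qquad \beta:=\max(m-2,0).$$
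It suffices to prove $\Psi^*(z)<0$. Set $\nu:=2\beta+2-m$. Since
$\dot z=S^\beta(\beta\kappa s^2-ck)$,
$$m\Psi^*(z)=\int S^\nu\Bigl[\Bigl(k-\frac{\beta\kappa s^2}c\Bigr)^2
-\frac{m\rho s^2}{c^2}\Bigr].$$
By \eqref{parts2} we have
$\int S^\nu k^2=\int S^\nu s\theta\bigl((\nu-m)\kappa k+m\rho c\bigr)$. The terms
containing $k$ now add up to $-\int S^\nu\kappa kF'$, where
$$F:=2\beta(\artanh s-s)+(m-\nu)(s-\theta c),\qquad
F'=\frac{2\beta s^2}c+(m-\nu)s\theta .$$
By \eqref{parts1} this equals $-\int S^{\nu-2}(\nu C^2-1)sF$. Writing
$\vp:=(s-\theta c)/s^3$ and $\hat F:=F/s^3$, we arrive at
\begin{equation}\label{P}
m\Psi^*(z)=\int S^{\nu-2}s^4\,\cP,\qquad
\cP:=\frac{\beta^2C^2-m}{c^2}-m\vp-(\nu C^2-1)\hat F .
\end{equation}
This formula holds for both signs of $K$. With $\xi:=s^2\in(0,1)$ we have the expansions
\begin{equation}\label{series}
\frac{\artanh s-s}{s^3}=\sum_{j\geq0}\frac{\xi^j}{2j+3},\qquad
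\vp=\sum_{j\geq0}\vp_j\xi^j,\quad \vp_j:=\frac{(2j)!!}{(2j+3)!!}.
\end{equation}
The second one follows from $d(s-\theta c)/ds=s\arcsin s/\sqrt{1-s^2}$. Both sums are
greater than $1/3$.

If $m=1$, then $\beta=0$, $\nu=1$, $F=0$ and $\cP=-c^{-2}-\vp<0$.

If $m=2$, then $\beta=\nu=0$, $\hat F=2\vp$ and $\cP=-2c^{-2}<0$.

If $m=3$, then $\beta=\nu=1$ and $\hat F>1$. Using $C^2=1+S^2$ and \eqref{slope}, we get
$$\cP=\frac{S^2-2}{c^2}-3\vp-S^2\hat F<S^2\frac{s^2}{c^2}-3<0 .$$

It remains to consider $m=4$. Now $\beta=\nu=2$ and
$$\cP=\frac{4S^2}{c^2}-4\vp-(1+2S^2)\hat F .$$
This function takes positive values in the region \eqref{slope}, so we use $H>4$ once
more. Identity \eqref{parts1} with $w=SC$ and with $s^5$ in place of $F$ reads
$\int(1+2S^2)s^6=5\int s^4c\,(HSC-4C^2c)$. Hence
$$\int s^4\cQ=5(H-4)\int SCs^4c>0,\qquad\hbox{where}\quad
\cQ:=(1+2S^2)s^2+20c\,(C^2c-SC).$$
It is therefore enough to show that $\cP+\cQ/6<0$ inside the arc.

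Fix $\theta\in(0,\pi/2)$ and regard $\cP+\cQ/6$ as a function of $Y:=S^2$. It is convex,
since $SC=\sqrt{Y(1+Y)}$ is concave. By \eqref{slope} we only have to check the values
$Y=0$ and $Y=2c^2/\xi$. For $Y=0$ we have
$$\cP+\frac{\cQ}6=-4\vp-\hat F+\frac{20-19\xi}6<-\frac43-2+\frac{10}3=0 .$$

Let $Y=2c^2/\xi$. By \eqref{series}, $\hat F=\sum F_j\xi^j$ with
$F_j=\frac4{2j+3}+2\vp_j$. Since $F_0=2$,
$$\cP=\frac{8-4(1-\xi)\hat F}\xi-\hat F-4\vp=\sum_{j\geq0}\gamma_j\xi^j,$$
where
$$\gamma_j=3F_j-4F_{j+1}-4\vp_j=\frac{12-8j}{(2j+3)(2j+5)}-\frac{12j+6}{2j+5}\,\vp_j .$$
All $\gamma_j$ with $j\geq2$ are negative, and so
$$\cP\leq\frac25-\frac8{35}\xi-\frac{20}{63}\xi^2-\frac{52}{165}\xi^3 .$$
Squaring shows that $\sqrt{4-2\xi}\geq2-\xi/2-\xi^2/10$ on $[0,1]$. Hence
$$\cQ=4-3\xi+\frac{20(1-\xi)}\xi\bigl(2-\xi-\sqrt{4-2\xi}\bigr)\leq-6+9\xi-2\xi^2 .$$
Adding these estimates and rounding the coefficients upwards, we obtain
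$$10\Bigl(\cP+\frac{\cQ}6\Bigr)\leq-6+13\xi-6\xi^2-3\xi^3
=-3\xi\Bigl(\xi-\frac12\Bigr)^2-\Bigl(9\xi^2-\frac{55}4\xi+6\Bigr).$$
The last quadratic polynomial has negative discriminant, so the right-hand side is
negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-unstable}(ii)]
The argument above for $m=1$ did not use the sign of $K$. Let $2\leq m\leq6$. We again
start from $z=S^\beta s$, now with
$$\beta:=\frac m2+1,\qquad \delta:=m-\beta=\frac m2-1\geq0,$$
and we set
$$h:=\frac{\dot z}{Ac}=S^{-\delta}\Bigl(\frac{\beta\kappa s^2}c-k\Bigr).$$
Then $\int Ach=0$, and we will show that $\Psi(h)<0$. Put
$$x:=C^2,\qquad W:=mc^2+\beta(1+\delta x)s^2=m+\delta(\beta x-1)s^2 .$$
We have $\kappa^2=\rho x$ and $\dot x=-2\kappa(1-x)s$. From \eqref{ode} and
\eqref{first} we get
$$c\dot h=S^{-\delta}s\Bigl[\Bigl(2\delta c-\frac\beta c\Bigr)\kappa k-\rho W\Bigr].$$
Since $AS^{-2\delta}=S^2$, the integrand in \eqref{Psi} equals
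$P_2k^2+P_1\kappa k+P_0\rho$, where
$$\begin{gathered}
P_2=xs^2\Bigl(2\delta c-\frac\beta c\Bigr)^2-mc^2,\qquad
P_1=2m\beta cs^2-2s^2\Bigl(2\delta c-\frac\beta c\Bigr)W,\\
P_0=s^2W^2-m\beta^2xs^4 .
\end{gathered}$$
If $\cF(x,\theta)$ and $\cG(x,\theta)$ vanish for $\theta=0$, then the function
\begin{equation}\label{exact}
\begin{aligned}
\frac d{d\sigma}(k\cF+\kappa\cG)={}&-\cF_\theta k^2
-\bigl[\cG_\theta+ms\cF+2(1-x)s\cF_x\bigr]\kappa k\\
&+\bigl[msc\cF-s\cG-2x(1-x)s\cG_x\bigr]\rho
\end{aligned}
\end{equation}
has zero integral. Let $J$, $G$ and $G_1$ be the functions of $\theta$ which vanish at
$\theta=0$ and satisfy
$$J'=c^2,\qquad G'=s^2\bigl(2m^2-2\delta^2-4\delta^2c^2\bigr),\qquad G_1'=sG .$$
Since $0\leq\delta<m/2$, we have $G,G_1\geq0$. Choose
$$\begin{aligned}
\cF&:=x\Bigl(\frac{\beta^2s^3}c-G\Bigr)-mJ,\\
\cG&:=\frac{8m}3s^3-\frac45\delta^2(\beta x-1)s^5+2(1+\delta x)G_1
+m^2\Bigl(s-\frac{s^3}3-cJ\Bigr).
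\end{aligned}$$
Differentiation gives $\cF_\theta=P_2$ and
$$\begin{aligned}
\cG_\theta&=4s^2c\,(m\beta-\delta W)+2(1+\delta x)sG+m^2sJ,\\
m\cF+2(1-x)\cF_x&=2(1+\delta x)\Bigl(\frac{\beta^2s^3}c-G\Bigr)-m^2J,
\end{aligned}$$
so the first bracket in \eqref{exact} equals $P_1$. Adding \eqref{exact} to the
integrand removes $k$, and we obtain $\Psi(h)=\int\rho\,\cR(x,\theta)$ with
\begin{equation}\label{R}
\begin{aligned}
\cR={}&\Bigl[2m\delta(\beta x-1)+\frac{m^2-8m}3\Bigr]s^4
+\delta^2\Bigl[(\beta x-1)^2+\frac45(\beta x-1)+\frac85\beta x(1-x)\Bigr]s^6\\
&-mxscG-2(1+3\delta x-2\delta x^2)sG_1 .
\end{aligned}
\end{equation}

This is a polynomial in $x$ of degree at most two. The coefficient of $x^2$ is
$\delta^2\beta(\beta-\frac85)s^6+4\delta sG_1\geq0$. Since $x=\cos^2r\in[0,1]$, it
suffices to check that $\cR<0$ for $x=0$ and $x=1$, whenever $\theta\in(0,\pi/2)$. First,
$$\cR(0,\theta)=-\frac{2m(m+1)}3s^4+\frac{\delta^2}5s^6-2sG_1<0 .$$
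Next, $(cG+G_1)'=cG'$ gives $cG+G_1=\frac13(2m^2-6\delta^2)s^3+\frac45\delta^2s^5$. As
$2(1+\delta)=m$, it follows that
\begin{equation}\label{R1}
\cR(1,\theta)=ms^4\Bigl[\frac{m^2-8m-2}3+\frac{(m-2)^2(5m-8)}{80}\,s^2\Bigr].
\end{equation}
For $2\leq m\leq6$ the bracket is at most $-\frac{14}3+\frac{22}5<0$.
\end{proof}

\section{Isoperimetric regions}\label{sec-iso}

In this section regions are identified up to isometries and null sets.

\begin{theorem}\label{thm-hyp}
Let $Q=\Hy^n$.

{\rm(i)} Let $2\leq n\leq5$ and $L>0$. The equation $a(R)=T_L(v(R))$ has exactly one
solution $R_*>0$, and $\ell(R_*)<L$. For each volume less than $v(R_*)$ the only
isoperimetric region in $M_L$ is the ball of that volume, and for each volume greater
than $v(R_*)$ it is the tube. For the volume $v(R_*)$ the isoperimetric regions are
precisely the ball and the tube.

{\rm(ii)} Let $n\geq6$. For every sufficiently large $L$ there is a nontrivial interval
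of volumes for which all isoperimetric regions in $M_L$ are bounded by unduloids.
\end{theorem}

\begin{theorem}\label{thm-sph}
Let $Q=\Sp^n$.

{\rm(i)} Let $2\leq n\leq7$ and $L>0$. Every isoperimetric region in $M_L$ is a ball,
the complement of a ball, a tube or a slab. The least area enclosing a volume $v$ is
thus the smallest of the numbers $T_L(v)$, $2\omega V(\pi)$ and $a(R)$, where $R$
satisfies $\ell(R)<L$ and $v(R)\in\{v,\operatorname{vol}(M_L)-v\}$.

{\rm(ii)} Let $n\geq9$. For every sufficiently small $L$ there is a nontrivial interval
of volumes for which all isoperimetric regions in $M_L$ are bounded by unduloids.
\end{theorem}

\begin{remark}\label{rem-iso}
(i) The volume of any region in $M_L$ is bisected by a pair of opposite slices, and the
half with the smaller area can be doubled. Hence a region in $[0,L]\times Q$ minimizes
the relative area for its volume if and only if its double is isoperimetric in $M_L$.
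Both theorems therefore apply to this free boundary problem as well.

(ii) For $n=6,7$ the restriction on $L$ in Theorem~\ref{thm-hyp}(ii) cannot be dropped.
Formula \eqref{R} is valid for $K=-1$, with $x=\cosh^2r$, and $\cR/s^4$ extends
continuously to $\theta\in[0,\pi/2]$. By \eqref{R1} there is $r_*>0$ such that all
unduloids with $r_2\leq2r_*$ are unstable. Suppose that $L$ is small and that an
unduloid in $M_L$ has $r_2>2r_*$. Proposition~\ref{prop-slope} gives
$L\geq m\int_{r_1}^{r_2}g\,dr$, hence $r_2-r_1<r_*$. Then $\rho$, $1/c$ and
$A(r_2)/A(r_1)$ are bounded in terms of $r_*$, and the arc has length $O(L)$. By the
Poincar\'e inequality, $\Psi$ is positive definite on functions vanishing at both
endpoints. This is impossible, because $u'$ is such a function and solves the Jacobi
equation. Thus for small $L$ all isoperimetric regions are balls or tubes.
\qed
\end{remark}

The proof of Theorem~\ref{thm-hyp} requires two properties of the balls.

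\begin{proposition}\label{prop-ball}
Let $K=-1$ and $H=1/g(R)$.

{\rm(i)} The functions $\ell$ and $v$ are increasing bijections of $(0,\infty)$.
Moreover $v'>0$ and $a'=Hv'$.

{\rm(ii)} If $g(\bar r)=v(R)/a(R)$, then $m\kappa(\bar r)<H$.
\end{proposition}

\begin{proof}
We first show that $\mu:=-g''/g'$ is positive and increasing for $r>0$. Differentiating
$g'+m\kappa g=1$ twice and using $\kappa^2-\rho=1$, we get
$g'''+(m+2)\kappa g''+2mg'=0$. Hence
$$\mu'=\mu^2-(m+2)\kappa\mu+2m .$$
Since $g$ is smooth and odd, $\mu(0)=0$ and $\mu'(0)=2m/(m+3)>0$. At a first zero of
$\mu'$ we would have $\mu''=(m+2)\rho\mu>0$, which is impossible.

(i) Taking $c$ as the variable of integration in \eqref{ball}, with
$r=g^{-1}(c\,g(R))$, we obtain
\begin{equation}\label{ball2}
\ell(R)=\int_0^1\frac{g(R)}{g'(r)}\,\frac{c\,dc}{\sqrt{1-c^2}},\qquad
v(R)=2\omega\int_0^1\frac{g(R)V(r)}{g'(r)}\,\frac{c\,dc}{\sqrt{1-c^2}} .
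\end{equation}
As $g'$ decreases, both integrands have positive derivative with respect to $R$. Both
functions tend to $0$ as $R\to0$. They tend to infinity as $R\to\infty$, because
$c/s>mg(r)$ in \eqref{ball}. Finally,
$a-Hv=2\omega\int_0^R\sqrt{A^2-H^2V^2}\,dr$, and the derivative of the right-hand side
with respect to $H$ is $-v$. Hence $a'=Hv'$.

(ii) Let $\langle\cdot\rangle$ denote the mean value with respect to $Vc\,d\sigma$ on
the generating curve of $B_R$ between $r=0$ and $r=R$. On this curve $c=Hg$ and $k=Hg'$.
Since $A=Vc/(Hg^2)$,
$$\frac1{g(\bar r)}=\frac{a(R)}{v(R)}=\frac{\langle g^{-2}\rangle}H>H,
\qquad\hbox{and so}\qquad g(\bar r)^{-2}>\langle g^{-2}\rangle .$$
The function $Vs$ vanishes at both ends of the curve, hence
$\int As^2\,d\sigma=\int Vck\,d\sigma$. As $As^2=A-HVc$, this means that
$$\frac1{g(\bar r)}=H\bigl(1+\langle g'\rangle\bigr).$$
The derivative of $g'$ with respect to $g^{-2}$ equals $g^3\mu/2$. It is positive and
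increases with $r$, so $g'$ is an increasing concave function of $g^{-2}$. Jensen's
inequality gives $\langle g'\rangle\leq g'(\bar r)$. Consequently
$$m\kappa(\bar r)=\frac{1-g'(\bar r)}{g(\bar r)}\leq H\bigl(1-g'(\bar r)^2\bigr)<H .
\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hyp}]
Define $R_L$ by $\ell(R_L)=L$ and set $v_L:=v(R_L)$. By Propositions~\ref{prop-red}
and~\ref{prop-ball}(i), no ball of volume at least $v_L$ is an isoperimetric region in
$M_L$.

(i) By Proposition~\ref{prop-red} and Theorem~\ref{thm-unstable}(i), every isoperimetric
region is a ball or a tube. Set $\Delta(R):=a(R)-T_L(v(R))$. For small volumes the areas
of balls and tubes are of order $v^{n/(n+1)}$ and $v^{(n-1)/n}$, so $\Delta(R)<0$ for
small $R$. The set $B_{R_L}$ is an admissible competitor but not a minimizer, so
$\Delta(R_L)>0$. If $\Delta(R)=0$ and $\bar r$ is the radius of the tube of volume
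$v(R)$, then \eqref{tube} and Proposition~\ref{prop-ball} give
$$\Delta'(R)=\bigl(H-m\kappa(\bar r)\bigr)v'(R)>0 .$$
Thus $\Delta$ has exactly one zero $R_*$. It is negative before $R_*$ and positive after
it, and $R_*<R_L$. This proves (i).

(ii) As in the flat case in \cite{PR}, we compare the largest ball with the tube. We
claim that
\begin{equation}\label{claim}
a(R_L)<T_L(v_L)\qquad\hbox{for large }L .
\end{equation}
Assume this for the moment. If $v\geq v_L$ is close to $v_L$, then the union of
$B_{R_L}$ with a disjoint geodesic ball of volume $v-v_L$ has area less than $T_L(v)$.
An isoperimetric region of volume $v$ is then neither a tube nor a ball, so it is
bounded by an unduloid.

To prove \eqref{claim}, write $R=R_L$, so that $R\to\infty$ as $L\to\infty$. Let
$\alpha=m/(m-2)$ and $D:=A-mV$. Since $D'=mS^{m-1}e^{-r}$, we have as $r\to\infty$
$$D\sim\frac\alpha2S^{m-2},\qquad
g'=1-\kappa+\frac{\kappa D}A\sim\frac\alpha m\rho\sim-\frac\alpha{2m}\rho' .$$
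Consider the generating curve of $B_R$ between $r=0$ and $r=R$, and set
$\Lambda:=S(R)$, $\tau:=S(r)/\Lambda$. The part with $r\leq1$ has bounded length. On the
remaining part we use $1-c=H\int_r^Rg'$ and $H\to m$. They show that the quotient of
$s^2=(1+c)(1-c)$ by
$$\rho(r)-\rho(R)=\frac{1-\tau^2}{\Lambda^2\tau^2}$$
stays between two positive constants, and tends to $\alpha$ if $R\to\infty$ with
$\tau\in(0,1)$ fixed. Also $dr=d\tau/(\kappa\tau)$ and $dt=(c/s)\,dr$. With
$N_i:=\int_0^1\tau^i(1-\tau^2)^{-1/2}\,d\tau$, dominated convergence yields
$$\begin{aligned}
L&\sim\frac{N_0}{\sqrt\alpha}\,\Lambda,&
\int V\,dt&\sim\frac{N_m}{m\sqrt\alpha}\,\Lambda^{m+1},\\
\int D\,dt&\sim\frac{\sqrt\alpha}2N_{m-2}\Lambda^{m-1},\qquad&
\int A(1-c)\,d\sigma&\sim\frac{\sqrt\alpha}2(N_{m-2}-N_m)\Lambda^{m-1}.
\end{aligned}$$
The last two integrals add up to $(a(R)-mv_L)/(2\omega)$. The radius $\bar r$ of the
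tube of volume $v_L$ satisfies $LV(\bar r)=\int V\,dt$. Hence
$S(\bar r)^m\sim\Lambda^mN_m/N_0$ and
$$\frac{T_L(v_L)-mv_L}{2\omega}=LD(\bar r)
\sim\frac{\sqrt\alpha}2N_0\Bigl(\frac{N_m}{N_0}\Bigr)^{1-2/m}\Lambda^{m-1}.$$
Using $N_{m-2}=\frac m{m-1}N_m$, we conclude that
$$\lim_{L\to\infty}\frac{a(R_L)-mv_L}{T_L(v_L)-mv_L}
=\frac{m+1}{m-1}\Bigl(\frac{N_m}{N_0}\Bigr)^{2/m}.$$
The sequence $N_m$ decreases, while
$\bigl(\frac{m-1}{m+1}\bigr)^{m/2}=\exp\bigl(-m\artanh\frac1m\bigr)$ increases. For
$m\geq5$ we therefore have
$$\frac{N_m}{N_0}\leq\frac{16}{15\pi}<0.35<\Bigl(\frac23\Bigr)^{5/2}
\leq\Bigl(\frac{m-1}{m+1}\Bigr)^{m/2}.$$
The limit is less than one, and \eqref{claim} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sph}]
Part (i) follows from Proposition~\ref{prop-red} and Theorem~\ref{thm-unstable}(ii).

Part (ii) is a perturbation of the flat result in \cite{PR}. Let
$c_n:=\int_0^1(1-\tau^2)^{n/2}\,d\tau$. Then $c_n<(n/(n+1))^n$ for $n\geq9$, because
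$$c_9=\frac{63\pi}{512}<0.387<\Bigl(\frac9{10}\Bigr)^9,\qquad
c_{10}=\frac{256}{693}<0.38<\Bigl(\frac{10}{11}\Bigr)^{10},$$
and $c_n\leq c_{11}=231\pi/2048<1/e$ for $n\geq11$. Fix $1<\lambda_1<\lambda_2$ with
$\lambda_2\frac{n+1}nc_n^{1/n}<1$, and for $\lambda\in[\lambda_1,\lambda_2]$ consider
the set $\Omega_\lambda:=\{t^2+r^2/\lambda^2<L^2\}$. Up to factors $1+o(1)$ as $L\to0$,
uniformly in $\lambda$, its volume is $\frac{2\omega}nc_n\lambda^nL^{n+1}$, its area is
at most $\frac{2\omega}n(n+1)c_n\lambda^nL^n$, and the tube of the same volume has area
$2\omega c_n^{1-1/n}\lambda^{n-1}L^n$.

Let $L$ be small and let $\Omega$ be an isoperimetric region with the volume of
$\Omega_\lambda$. By the choice of $\lambda_2$ it is not a tube. Its area is $O(L^n)$,
so it is not a slab. Suppose that $\Omega$ or its complement is a ball $B_R$. Then
$a(R)\geq2\omega V(R)$ gives $R=O(L)$. Formulas \eqref{ball2} also hold for $K=1$, and
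they give $\ell(R)\sim R$ and $v(R)\sim\frac{2\omega}nc_nR^{n+1}$ as $R\to0$. Since
$\ell(R)<L$ and $\lambda\geq\lambda_1>1$, the volume of $B_R$ is too small. The volume
of its complement is of order $L$, which is too large. Hence $\Omega$ is bounded by an
unduloid.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop-red}]
We use three standard facts.

(a) In a manifold whose isometry group acts cocompactly, isoperimetric regions exist
for all volumes and are bounded, see \cite{Rit}.

(b) The boundary of an isoperimetric region in $M_L$ is an analytic embedded
hypersurface of constant mean curvature outside a closed set of Hausdorff dimension at
most $n-7$. Its tangent cones minimize area, and a point at which a tangent cone is a
hyperplane is regular, see \cite{Mor}.

(c) Schwarz symmetrization, which replaces each slice $\Omega\cap(\{t\}\times Q)$ with
a geodesic ball of the same volume centered at $o$, does not increase the area. It
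decreases the area unless almost every slice is a geodesic ball, where the empty set
and $Q$ are allowed, see \cite{MHH,Rit}.

Let $\Omega$ be isoperimetric. We first apply the reflection argument of \cite{HH}. Let
$\Pi\subset Q$ be a totally geodesic hypersurface whose product with the circle bisects
the volume of $\Omega$. Each half of $\Omega$ together with its mirror image is again
isoperimetric. By (c), almost all slices of $\Omega$ and of both doubled halves are
geodesic balls. This forces $\Pi$ to contain the centers of almost all nontrivial slices
of $\Omega$. By continuity we can choose, one after another, $n$ mutually orthogonal
hypersurfaces $\Pi$ of this kind. They meet in a point $o$, or in a pair of antipodal
points $\pm o$, and $\Omega$ is invariant under the group $O(n)$ fixing $o$.

The orbits outside the axes have dimension $n-1$, so by (b) singular points can only lie
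on the axes. An $O(n)$-invariant minimal cone in $\R\times\R^n$ is the hyperplane $t=0$.
Hence $\partial\Omega$ is smooth, and each of its components is generated by a solution
of \eqref{ode}. Almost every line $t=\mathrm{const}$ meets this curve at most once, by
(c). Thus $c$ does not change sign, and we orient the curve so that $c\geq0$.

If the curve meets an axis, we may assume that this axis is $r=0$. Then $E=0$ and
$c=Hg$. As the component is compact and embedded, it is either a slice
$\{t\}\times\Sp^n$ or the boundary of a ball $B_R$ with $\ell(R)<L$. If the curve does
not meet an axis, then $c=1$ where $r$ is least and where it is greatest. By
\eqref{first}, $c>0$ on the whole curve. The component is then the boundary of a tube or
an unduloid.

Finally, consider the first eigenvalue of the Jacobi operator on a component. On a slice
it is zero. On any other component it is negative, because a Killing field of $Q$ which
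moves $o$ gives a Jacobi field that changes sign. Suppose that $\partial\Omega$ has two
components which are not both slices. A linear combination of their first
eigenfunctions then has mean value zero and negative second variation, contradicting
minimality. Hence either $\partial\Omega$ is connected, or $\Omega$ is a union of slabs.
In the second case it is a single slab, since all slabs have the same area.
\end{proof}

\end{document}
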